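# Zero-range interactions and the lower boundedness problem for two pairs of fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two identical fermions interacting with two fermions of another species through zero-range forces in $\mathbb R^3$, the lower boundedness problem is to find the mass ratios $M$ for which the energy form is bounded below. The three-particle subsystems collapse outside the interval $[1/M^*,M^*]$, where $M^*\approx13.607$. Lower boundedness has been known for $0.58\le M\le1.73$ (Moser and Seiringer 2018), and numerical work has suggested that it holds in the whole interval (Endo and Castin 2015).

We prove that the form is lower bounded *if and only if* $1/M^*\le M\le M^*$, for every scattering length. Following Grubb's treatment of Krein-like extensions, we reduce the question to the growth of the lower bound of a parameter-dependent form $T^\mu$ over the collision planes. We show that $m(T^\mu)\ge c\mu^{1/2}$ with one constant $c>0$ on the closed interval.

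## 1. Introduction

Hamiltonians with zero-range interactions are selfadjoint extensions of the Laplacian defined on functions vanishing near the planes where two particles meet. For three particles they go back to Thomas [T35], Skorniakov and Ter-Martirosian [ST57] and Minlos and Faddeev [MF62], and they fit into the extension theory of Krein [K47], Vishik [V52] and Birman [B56]. Quadratic forms for general particle numbers were set up by Dell'Antonio, Figari and Teta [DFT94], and for two species of fermions by Finco and Teta [FT12].

These forms need not be lower bounded. For two identical fermions and a third particle, the answer depends on the ratio $M$ of the fermion mass to the third mass, with threshold $M^*\approx13.607$; see Efimov [E73] and Correggi, Dell'Antonio, Finco, Michelangeli and Teta [CDFMT12]. Here $M^*=b^*/(1-b^*)$, where $b^*$ is the solution in $]0,1[$ of $\Lambda(b)=1$, with
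$$
\Lambda(b)=\frac2{\pi b^2}\Big(\frac b{\sqrt{1-b^2}}-\arcsin b\Big).\tag{1.1}
$$
For $N$ fermions and one other particle, Moser and Seiringer [MS17] obtained lower boundedness when $1/M\ge0.36$. The three-particle threshold is not expected to govern larger systems in general. Numerical computations give the smaller value $13.384$ for $3+1$ particles (Castin, Mora and Pricoupenko [CMP10]) and $13.279$ for $4+1$ particles (Bazak and Petrov [BP17]).

*The 2+2 problem.* For two fermions of each species, numerical evidence of stability at $M=1$ was given by Michelangeli and Pfeiffer [MP16]. Endo and Castin [EC15] found numerically no four-body Efimov effect before the three-particle threshold is reached. Moser and Seiringer [MS18] proved lower boundedness for approximately $0.58\le M\le1.73$. They showed that their method cannot go beyond $M\approx7.19$, and left open whether the true threshold is $M^*$.

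We answer this affirmatively. Theorem 5.1 states that the form $F_\alpha$ of [FT12], [MS18] satisfies, for each value of the coupling parameter $\alpha\in\mathbb R$,
$$
F_\alpha\text{ is lower bounded}\iff 1/M^*\le M\le M^*.\tag{1.2}
$$
The new part is the implication from right to left. The only numerical input to its proof is the evaluation of a few elementary expressions.

*The method.* In [G12], building on [G74], Grubb shows that the lower boundedness of a whole scale of Krein-like extensions is equivalent to the divergence to $+\infty$ of the lower bound of one parameter-dependent boundary operator. She obtains this divergence for exterior domains by comparison with a problem where it is known. We use the same reduction, with $F_\alpha$ in the role of the Krein-like scale.

Our boundary consists of four intersecting unbounded planes, so the comparison must be of another kind. The boundary form is concave in the inverse masses, and it suffices to treat $M=M^*$. There it has two negative terms, each of which has relative bound exactly 1 with respect to the positive term. One comes from two heavy particles and a light one, the other from two heavy-light pairs. The first sees only functions that are *odd* in one momentum variable, and the second only functions that are *even* in a nearby variable. Proposition 3.2 makes it possible to exploit this with no loss in the critical constant.

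The setting is described in Section 2, and the individual terms are studied in Section 3. They are combined at the critical mass ratio in Section 4, and (1.2) is deduced in Section 5.

## 2. The setting

We work in momentum variables. The value of a quadratic form $S$ at $u$ is written $S[u]$. For a function $V$ we set $V[u]=\int V|u|^2$. The lower bound of $S$ is
$$
m(S)=\inf\{S[u]\mid u\in D(S),\ \|u\|=1\},
$$
where $\|\cdot\|$ is the $L_2$-norm.

Let $a,b>0$ with $a+b=1$, and let $M=b/a$. The particles with momenta $p_1,p_2\in\mathbb R^3$ have mass $1/(2a)$, and those with momenta $k_1,k_2$ have mass $1/(2b)$. Let $H$ be the space of functions in $L_2(\mathbb R^{12})$ that are antisymmetric in $p_1,p_2$ and in $k_1,k_2$. For $\mu>0$, put
$$
E=a(p_1^2+p_2^2)+b(k_1^2+k_2^2)+\mu,\qquad
D(P,p,k)=(abP^2+ap^2+bk^2+\mu)^{1/2}.
$$
The spaces
$$
H^1=\{\varphi\in H\mid E[\varphi]<\infty\},\qquad \mathcal X=\{\xi\in L_2(\mathbb R^9)\mid D[\xi]<\infty\}
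$$
do not depend on $a$ or $\mu$. For $\xi\in L_2(\mathbb R^9)$, define
$$
\xi_{ij}=\xi(p_i+k_j,p_{3-i},k_{3-j}),\qquad
J\xi=\xi_{11}-\xi_{21}-\xi_{12}+\xi_{22},\qquad K^\mu\xi=E^{-1}J\xi .
$$
With $(P,p,k)=(p_1+k_1,p_2,k_2)$ we have
$$
E=|k_1-aP|^2+D^2,\tag{2.1}
$$
so $K^\mu$ is bounded from $L_2(\mathbb R^9)$ to $H$. It plays the role of a Poisson operator.

If $K^\mu\xi\in H^1$, then $\xi=0$. Indeed, the inverse Fourier transform of $J\xi$ is a sum of four $L_2$-densities carried by the four collision planes. These have codimension 3, so their union supports no nonzero element of $H^{-1}(\mathbb R^{12})$.

The boundary form is defined on $\mathcal X$ by
$$
T^\mu[\xi]=D[\xi]+\frac1{2\pi^2}\int_{\mathbb R^{12}}\frac{\overline{\xi_{11}}\,(\xi_{21}+\xi_{12}-\xi_{22})}E .\tag{2.2}
$$
The three integrals are real, and they converge absolutely with bounds $CD[\xi]$; see the lines after (3.4). The energy form is defined for $\psi=\varphi+K^\mu\xi$, $\varphi\in H^1$, $\xi\in\mathcal X$, by
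$$
F_\alpha[\psi]+\mu\|\psi\|^2=E[\varphi]+8\pi^2\big(T^\mu[\xi]+\alpha\|\xi\|^2\big).\tag{2.3}
$$
Here $-1/\alpha$ is the scattering length. Neither $F_\alpha$ nor its domain depends on $\mu$ ([FT12], [MS18]). Up to positive normalizing factors this is the form in [MS18], where the mass parameter is $1/M$.

The following is the counterpart of Propositions 2.2 and 2.3 in [G12], where $\mu$ has the opposite sign.

**Proposition 2.1.** *The following statements are equivalent:*

(i) *$F_\alpha$ is lower bounded for every $\alpha\in\mathbb R$.*

(ii) *$m(T^\mu)\to\infty$ for $\mu\to\infty$.*

(iii) *$m(T^1)>0$.*

*When they hold, $F_\alpha\ge0$ for $\alpha\ge0$, and $m(F_\alpha)=-\alpha^2/m(T^1)^2$ for $\alpha<0$. If $m(T^1)<0$, no $F_\alpha$ is lower bounded.*

*Proof.* Since $\varphi$ and $\xi$ vary independently in (2.3), we have $m(F_\alpha)\ge-\mu$ if and only if $m(T^\mu)\ge-\alpha$. A dilation of the momenta gives $m(T^\mu)=\mu^{1/2}m(T^1)$. All the assertions follow. $\square$

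For Hamiltonians with regular potentials, concavity of the lowest energy in the inverse masses is a familiar tool, cf. [ARV05]. Here the domain of $F_\alpha$ depends on the masses, but the boundary form retains the property.

**Proposition 2.2.** *For fixed $\mu>0$ and $\xi\in\mathcal X$, $T^\mu[\xi]$ is a concave function of $a\in\,]0,1[$. Moreover, $m(T^\mu)$ is unchanged when $a$ and $b$ are interchanged.*

*Proof.* Let $a=(1-\theta)a'+\theta a''$ with $0\le\theta\le1$, and mark the objects belonging to $a'$ and $a''$ by primes. Since $E$ is affine in $a$,
$$
Z=(1-\theta)/E'+\theta/E''-1/E\ge0 .
$$
By (2.1), for fixed $(P,p,k)$,
$$
\int_{|k_1|<R}E^{-1}dk_1=4\pi R-2\pi^2D+o(1)\quad\text{for }R\to\infty .
$$
The displacement of the center by $aP$ contributes only $O(1/R)$. It exchanges two sets of equal volume $O(R^2)$, on which the integrand is $R^{-2}+O(R^{-3})$. Hence
$$
\int Z\,dk_1=2\pi^2\big(D-(1-\theta)D'-\theta D''\big).
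$$
Expanding $|J\xi|^2$ and using the permutation symmetry of $Z$, we get
$$
8\pi^2\big(T^\mu-(1-\theta)T'^\mu-\theta T''^\mu\big)[\xi]=\int Z\,|J\xi|^2\ge0 .
$$
The last assertion is seen by replacing $\xi(P,p,k)$ with $\xi(P,k,p)$. $\square$

## 3. The three exchange terms

The total momentum $Q=P+p+k$ is conserved in (2.2). Put
$$
\xi_Q(p,k)=\xi(\tfrac12Q-p-k,\ p+\tfrac b2Q,\ k+\tfrac a2Q),\qquad \lambda=\mu+\tfrac{ab}2Q^2 .
$$
Then $\|\xi\|^2=\int\|\xi_Q\|^2dQ$ and
$$
T^\mu[\xi]=\int\mathcal T^\lambda[\xi_Q]\,dQ .\tag{3.1}
$$
Here $\mathcal T^\lambda$ is the form on functions of $(p,k)\in\mathbb R^6$ obtained from (2.2) by imposing $p_1+p_2+k_1+k_2=0$ and replacing $\mu$ with $\lambda$. Until the end of Section 4 we fix $\lambda>0$ and write $\xi$ for a function on $\mathbb R^6$.

Introduce the variables and weights
$$
\begin{aligned}
&q=p+\tfrac b{1+b}k, &&\nu^2=\tfrac{2b}{1+b}k^2+\lambda,\\
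&s=k+\tfrac a{1+a}p, &&\varkappa^2=\tfrac{2a}{1+a}p^2+\lambda,\\
&w=p+k,\quad r=k-aw,\qquad &&Y^2=2ab\,w^2+\lambda .
\end{aligned}\tag{3.2}
$$
Each of $(q,k)$, $(p,s)$, $(w,r)$ and $(w,k)$ is a coordinate system with Jacobian 1. We use the same letter for a function in all of them. With $\sigma=\sqrt{1-b^2}$,
$$
D^2=\sigma^2q^2+\nu^2=r^2+Y^2 .
$$
Substitution in (2.2) gives $\mathcal T^\lambda=D+I_1+I_2+I_3$, where
$$
\begin{aligned}
I_1[\xi]&=\frac1{2\pi^2}\int\frac{\overline{\xi(q,k)}\,\xi(q',k)}{q^2+q'^2+2b\,q\cdot q'+\nu^2}\,dq\,dq'dk,\\
I_2[\xi]&=\frac1{2\pi^2}\int\frac{\overline{\xi(p,s)}\,\xi(p,s')}{s^2+s'^2+2a\,s\cdot s'+\varkappa^2}\,ds\,ds'dp,\\
I_3[\xi]&=-\frac1{2\pi^2}\int\frac{\overline{\xi(w,r)}\,\xi(-w,r')}{r^2+r'^2+Y^2}\,dr\,dr'dw .
\end{aligned}\tag{3.3}
$$

We recall Schur's test: for a symmetric kernel $\kappa\ge0$ and a function $\phi>0$,
$$
\iint\kappa(z,z')|u(z)u(z')|\,dz\,dz'\le\int\frac{\int\kappa(z,z')\phi(z')dz'}{\phi(z)}\,|u(z)|^2dz .\tag{3.4}
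$$
The kernels in (3.3) are at most $C(z^2+z'^2)^{-1}$, with $z=q,s,r$ respectively, and $|z|\le CD$. Thus $\phi=|z|^{-2}$ gives the absolute convergence asserted in Section 2.

For functions $u$ on $\mathbb R^3$ with $\int(1+|z|)|u|^2<\infty$, and for $0<\beta\le1$, $t>0$, define
$$
\begin{aligned}
\Gamma_{\beta,t}[u]&=\iint\overline{u(z)}\,u(z')\,e^{-t(z^2+z'^2)}\sinh(2\beta t\,z\cdot z')\,dz\,dz'\\
&=\sum_{n\text{ odd}}\frac{(2\beta t)^n}{n!}\Big|\int z^{\otimes n}e^{-tz^2}u(z)\,dz\Big|^2 .
\end{aligned}\tag{3.5}
$$
For $\beta<1$, set
$$
S_{\beta,\nu}=\frac1{2\pi^2}\int_0^\infty e^{-t\nu^2}\Gamma_{\beta,t}\,dt .
$$
These forms are nonnegative and depend only on the odd part $u_{\rm odd}$ of $u$. The corresponding forms with $\cosh$ in place of $\sinh$ are nonnegative too. Write the kernels in (3.3) as Laplace integrals and omit the $\cosh$ terms. This gives, as in [MS17],
$$
I_1[\xi]\ge-S_1[\xi],\qquad I_2[\xi]\ge-S_2[\xi],\tag{3.6}
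$$
where
$$
S_1[\xi]=\int S_{b,\nu}[\xi(\cdot,k)]\,dk,\qquad S_2[\xi]=\int S_{a,\varkappa}[\xi(p,\cdot)]\,dp .
$$
The first inequality in (3.6) is an equality when $\xi$ is odd in $q$.

We first study $S_{b,\nu}$ for fixed $\nu>0$. Put
$$
D_0=\sigma|q|,\qquad W=D-D_0=\frac{\nu^2}{D+D_0}.\tag{3.7}
$$
Part $1^\circ$ of the next lemma is known from [CDFMT12]. We include a proof, since it is needed for $2^\circ$.

**Lemma 3.1.** $1^\circ$ *The function $\Lambda$ in (1.1) is strictly increasing, and $\Lambda(b)$ is the best constant in the inequality $S_{b,0}\le\Lambda(b)D_0$. It remains the best constant on odd functions in $C_0^\infty(\mathbb R^3\setminus\{0\})$.*

$2^\circ$ *When $b=b^*$, there is a constant $C$ such that for all $\nu>0$,*
$$
\nu\|u\|^2\le C\big(D_0[u]-S_{b,0}[u]+W[u]\big).\tag{3.8}
$$

*Proof.* Write $q=(\nu/\sigma)e^x\omega$ with $x\in\mathbb R$, $\omega\in S^2$, and let $v(x,\omega)=\sigma^{1/2}q^2u(q)$. Let $\rho(x)$ be the norm of $v(x)$ in $L_2(S^2)$. Then $D_0[u]=\int\rho^2dx$, and integration of (3.5) in $t$ gives
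$$
S_{b,0}[u]=\frac1{4\pi^2\sigma}\sum_{n\text{ odd}}\iint\frac{b^n\,(O_nv(x'),v(x))}{\cosh^{n+1}(x-x')}\,dx\,dx',
$$
where $O_n$ has the kernel $(\omega\cdot\omega')^n$.

By the Funk–Hecke formula, $O_n$ vanishes on spherical harmonics of even degree. In odd degree $l$ its eigenvalue is $e_l=4\pi\int_0^1y^nP_l(y)dy$. These Legendre moments satisfy $e_{l+2}=\frac{n-l}{n+l+3}e_l$, so $\|O_n\|=e_1=4\pi/(n+2)$. Hence
$$
S_{b,0}[u]\le\iint\kappa(x-x')\rho(x)\rho(x')\,dx\,dx',\qquad
\kappa(x)=\frac1{\pi\sigma}\int_0^1\frac{by^2\,dy}{\cosh^2x-b^2y^2}.
$$
Moreover,
$$
\int_{\mathbb R}\kappa\,dx=\frac2{\pi\sigma}\int_0^1\frac{y\arcsin(by)}{\sqrt{1-b^2y^2}}\,dy=\Lambda(b).
$$
This proves the inequality and the monotonicity. The constant is approached by $v=\omega_3\chi(\varepsilon x)$ for $\varepsilon\to0$, where $0\ne\chi\in C_0^\infty(\mathbb R)$.

For $2^\circ$, let $\rho_j$ be the norm of $\rho$ in $L_2(j,j+1)$. Since $\int\kappa=1$,
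$$
D_0[u]-S_{b,0}[u]\ge\tfrac12\iint\kappa(x-x')(\rho(x)-\rho(x'))^2dx\,dx'\ge\kappa(2)\sum_{j\in\mathbb Z}(\rho_{j+1}-\rho_j)^2 .
$$
For $x\le0$ we have $D_0\le\nu$ and $W\ge(\sqrt2-1)\nu$. Thus $\rho_{-1}^2$ and $\nu\int_{x\le0}|u|^2dq$ are at most $3W[u]$. Finally,
$$
\nu\int_{x>0}|u|^2dq\le\sum_{j\ge0}e^{-j}\rho_j^2\le\sum_{j\ge0}(j+2)e^{-j}\Big(\rho_{-1}^2+\sum_i(\rho_{i+1}-\rho_i)^2\Big).\qquad\square
$$

The next estimate allows us to split off an arbitrary function $h$ without enlarging the coefficient of the critical form $S_{b,0}$. The unitary Fourier transform on $\mathbb R^3$ is denoted by a hat.

**Proposition 3.2.** *For $\nu>0$ and all $u,h$ in the form domain,*
$$
S_{b,\nu}[u+h]\le S_{b,0}[u]+\tfrac12W[u]+\frac{4b}{3\nu^2}\int\frac{|\widehat{h_{\rm odd}}(x)|^2}{|x|^3}\,dx .\tag{3.9}
$$

*Proof.* For $y>0$, put $\varepsilon=\frac12(1-e^{-y})$. Then $\frac y2-\frac{y^2}4\le\varepsilon\le\frac y2$, so
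$$
\frac1{1+\varepsilon}+\frac{3y}2\le1-\varepsilon+\varepsilon^2+\frac{3y}2\le1+y+\frac{y^2}2\le e^y .
$$
With $y=t\nu^2$, the Cauchy–Schwarz inequality for the nonnegative form $\Gamma_{b,t}$ therefore gives
$$
e^{-t\nu^2}\Gamma_{b,t}[u+h]\le\Gamma_{b,t}[u]+\tfrac12(1-e^{-t\nu^2})\Gamma_{b,t}[u]+\frac2{3t\nu^2}\Gamma_{b,t}[h].\tag{3.10}
$$
We integrate with respect to $dt/(2\pi^2)$. The first term on the right gives $S_{b,0}[u]$.

For the second term, add the $\cosh$ form to $\Gamma_{b,t}$ and apply (3.4) with $\phi=1$. This shows that $\Gamma_{b,t}\le(\pi/t)^{3/2}e^{-tD_0^2}$. The term is then at most $\frac12W[u]$, because
$$
\frac1{2\pi^2}\int_0^\infty(\pi/t)^{3/2}(e^{-tD_0^2}-e^{-tD^2})\,dt=W .
$$

For the third term, the series (3.5) shows that
$$
\Gamma_{b,t}[h]\le b\,\Gamma_{1,t}[h_{\rm odd}]=b\,(\pi/t)^{3/2}\int e^{-x^2/4t}|\widehat{h_{\rm odd}}(x)|^2dx .
$$
Here we used that on odd functions the kernel of $\Gamma_{1,t}$ can be replaced by $e^{-t|z-z'|^2}$. Since $\int_0^\infty t^{-5/2}e^{-x^2/4t}dt=4\sqrt\pi\,|x|^{-3}$, (3.9) follows. $\square$

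We turn to $I_3$. For fixed $Y>0$, let $B$ be the operator on functions of $r\in\mathbb R^3$ with kernel
$$
\frac1{2\pi^2(r^2+r'^2+Y^2)} .
$$
It is nonnegative, as is seen from its Laplace representation. The formula
$$
\frac1{2\pi^2}\int\frac{dr'}{(r'^2+D^2)(r'^2+\ell^2)}=\frac1{D+\ell}\tag{3.11}
$$
and (3.4) with $\phi=(r^2+\ell^2)^{-1}$ give $B\le(r^2+\ell^2)/(D+\ell)$. These weights are taken from [MS18]. The choices $\ell=Y$ and $\ell=Y/\sqrt2$ yield
$$
B\le\frac{D^2}{D+Y},\qquad B\le D-\frac Y{\sqrt2}.\tag{3.12}
$$

**Proposition 3.3.** *Let $D[v]<\infty$, and put $\Phi=D^{-1}Bv$ and $N=B[v]-D[\Phi]$. Then $\Phi$ is smooth and radial, and*
$$
Y\|\Phi\|^2\le N,\qquad
\int\frac{D^3}{r^2}|\nabla\Phi|^2dr\le\Big(1+\frac{5\sqrt2}8\Big)\frac N{Y^2}.\tag{3.13}
$$

*Proof.* Smoothness and radial symmetry are clear from the kernel. By scaling we may assume $Y=1$.

The first inequality in (3.12) implies that $|(Bv,\zeta)|^2\le B[v]\int D^2(D+1)^{-1}|\zeta|^2$ for all $\zeta$. By duality,
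$$
D[\Phi]+\|\Phi\|^2=\int\frac{D+1}{D^2}|Bv|^2\le B[v].
$$
This is the first assertion in (3.13).

Next, $(Bv,\Phi)=D[\Phi]$, so the second inequality in (3.12) gives
$$
N=B[v-\Phi]+D[\Phi]-B[\Phi]\ge B[v-\Phi]+2^{-1/2}\|\Phi\|^2 .
$$
Since $D\Phi=B(v-\Phi)+B\Phi$, it follows for $\zeta\in C_0^\infty(\mathbb R^3)$ that
$$
|(D\Phi,\zeta)|^2\le N\big(B[\zeta]+\sqrt2\,\|B\zeta\|^2\big).
$$
By (3.11), $B^2$ has the kernel $(2\pi^2(D+D'))^{-1}$, where $D'=D(r')$. Regard $\Phi$ as a function of $D$, and let $\zeta$ approach a finite combination of point masses. We obtain
$$
\Big|\sum_ic_i\Phi(D_i)\Big|^2\le\frac N{2\pi^2}\sum_{i,j}c_i\overline{c_j}\,G(D_i,D_j),\qquad
G(D,D')=\frac1{DD'}\Big(\frac1{D^2+D'^2-1}+\frac{\sqrt2}{D+D'}\Big).
$$
Applied to difference quotients, this gives $|\partial_D\Phi|^2\le Ne(D)/(2\pi^2)$, where, with $U=2D^2-1$,
$$
e(D)=\partial_D\partial_{D'}G\big|_{D'=D}=\frac8{U^3}+\frac4{D^2U^2}+\frac1{D^4U}+\frac{5\sqrt2}{4D^5}.
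$$
With $X=|r|$ we have $|\nabla\Phi|=(X/D)|\partial_D\Phi|$. The integral in (3.13) is thus at most $\frac2\pi N\int_0^\infty DX^2e(D)\,dX$. In the first three terms of $e$ we substitute $\tau=X/D$, and find
$$
\int_0^1\Big(\frac{8\tau^2}{(1+\tau^2)^3}+\frac{4\tau^2}{(1+\tau^2)^2}+\frac{\tau^2}{1+\tau^2}\Big)d\tau=\frac\pi4+\Big(\frac\pi2-1\Big)+\Big(1-\frac\pi4\Big)=\frac\pi2 .
$$
The last term contributes $\frac{5\sqrt2}4\int_0^\infty X^2D^{-4}dX=\frac{5\sqrt2\,\pi}{16}$. $\square$

The form $S_{a,\varkappa}$ is small when $a$ is small. We need to compare it with weights that vanish at a point.

**Lemma 3.4.** *Let $a<\frac12$, $\varkappa>0$ and $s_0\in\mathbb R^3$. Then*
$$
S_{a,\varkappa}\le\gamma\,|s-s_0|,\qquad\gamma=\frac1\pi\Big(\frac{14a}{15}+\frac{8a^3}{3(1-4a^2)}\Big).\tag{3.14}
$$
*If $s_0^2\le a\varkappa^2/2$, then also*
$$
S_{a,\varkappa}\le\frac{\sqrt2\,a}{4b}\,\frac{|s-s_0|^2}\varkappa .\tag{3.15}
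$$

*Proof.* For a unit tensor $e$ of order $n$, the Cauchy–Schwarz inequality gives
$$
\Big|\int(s^{\otimes n},e)e^{-ts^2}u\,ds\Big|^2\le\int\frac{|(s^{\otimes n},e)|^2e^{-ts^2}}{s^2|s-s_0|}ds\ \int s^2e^{-ts^2}|s-s_0||u|^2ds .\tag{3.16}
$$
The mean of $|s-s_0|^{-1}$ over the sphere $|s|=X$ is at most $1/X$. For $n=1$ and real $e$, write $(e\cdot s/X)^2=\frac13+\frac23P_2(e\cdot s/X)$. The Legendre expansion of $|s-s_0|^{-1}$ then shows that the mean of $(e\cdot s/X)^2|s-s_0|^{-1}$ is at most $(\frac13+\frac2{15})/X$. The same bound follows for complex $e$ by separating real and imaginary parts.

The first factor on the right of (3.16) is therefore at most $2\pi c_n(n-1)!\,t^{-n}$, with $c_1=\frac7{15}$ and $c_n=1$ for $n\ge3$. Take the supremum over $e$, insert in (3.5), and integrate in $t$, using $e^{-t\varkappa^2}\le1$. This gives (3.14), since $\pi^{-1}\sum_{n\text{ odd}}c_n(2a)^n/n\le\gamma$.

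For (3.15), let $L(s,s')$ be the kernel of $S_{a,\varkappa}$, and put $\ell=\varkappa/\sqrt2$. Positivity gives $|L(s,s')|^2\le L(s,s)L(s',s')$, so
$$
S_{a,\varkappa}[u]\le\int\frac{L(s,s)}{|s-s_0|^2}ds\ \int|s-s_0|^2|u|^2ds .
$$
Here
$$
L(s,s)=\frac1{2\pi^2}\,\frac{2as^2}{(2s^2+\varkappa^2)^2-4a^2s^4}\le\frac a{4\pi^2(1-a^2)}\,\frac{s^2}{(s^2+\ell^2)^2}.
$$
By Fourier transformation,
$$
\int(s^2+\ell^2)^{-1}|s-s_0|^{-2}ds=2\pi^2|s_0|^{-1}\arctan(|s_0|/\ell).
$$
Combining this with its derivative in $\ell$, we find with $y=|s_0|/\ell$ that
$$
\int\frac{s^2\,ds}{(s^2+\ell^2)^2|s-s_0|^2}=\frac{\pi^2}\ell\Big(\frac{2\arctan y}y-\frac1{1+y^2}\Big)\le\frac{\pi^2}\ell(1+y^2).
$$
Since $y^2\le a$, (3.15) follows. $\square$

## 4. The lower boundedness question at the critical mass ratio

In this section $b=b^*$. From (1.1), $\Lambda(0.931)=0.994\ldots$ and $\Lambda(0.932)=1.005\ldots$. With $\delta=(a/2b)^{1/2}$ we therefore have
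$$
0.068<a<0.069,\quad\sqrt{2ab}>0.355,\quad\sigma<0.366,\quad\delta^2<0.0371,\quad e^{3\delta}<1.79 .\tag{4.1}
$$
Note also, from (3.2), that
$$
\nu^{-2}\le\frac{1+b}{2b}\,|k|^{-2}=(1+\delta^2)|k|^{-2},\qquad a|w|\le\delta Y .\tag{4.2}
$$

Let $\xi$ be a function on $\mathbb R^6$ with $D[\xi]<\infty$. In the spirit of Faddeev's decomposition [F61], we begin by separating the component generated by $I_3$. In the coordinates $(w,r)$, put
$$
\xi_+(w,r)=\tfrac12\big(\xi(w,r)+\xi(-w,r)\big),\qquad\Phi=D^{-1}B\xi_+,\qquad f=\xi-\Phi,
$$
where $B$ acts in $r$ for each $w$. Set $\mathcal N=B[\xi_+]-D[\Phi]$, with the forms now integrated in $w$ as well.

The operator $B$ commutes with the reflection in $w$. Hence $I_3[\xi]=-B[\xi_+]+B[\xi-\xi_+]$ and $(D\Phi,\xi)=B[\xi_+]$. Together with Proposition 3.3, this gives
$$
D[\xi]+I_3[\xi]\ge D[\xi]-B[\xi_+]=D[f]+\mathcal N,\qquad Y[\Phi]\le\mathcal N .\tag{4.3}
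$$

The function $\Phi=\Phi(w,|r|)$ is even in its first argument. Now pass to the coordinates $(w,k)$, and let $h$ be the mean of $\Phi$ over the directions of $k$:
$$
h(w,|k|)=\frac1{4\pi}\int_{S^2}\Phi\big(w,\big||k|\omega-aw\big|\big)\,d\omega,\qquad g=\Phi-h .
$$
Then $h$ is even in $w$, and
$$
\xi=f+g+h,\qquad Y[h]\le Y[\Phi]\le\mathcal N .\tag{4.4}
$$

For fixed $w$ and $|k|$, the quantity $|r|=|k-aw|$ varies by at most $2a|w|\le2\delta Y$. The derivative of $\log D$ with respect to $|r|$ is at most $1/(2Y)$. Therefore
$$
\max D\le e^\delta\min D\quad\text{on each sphere }|k|=\text{const., for fixed }w.\tag{4.5}
$$
In particular, $D[f]$, $D[g]$ and $D[h]$ are all finite.

The first estimate is where the opposite parities enter.

**Lemma 4.1.** *With the odd part and the Fourier transform taken in $q$ for fixed $k$,*
$$
\iint\frac{4b}{3\nu^2}\,\frac{|\widehat{h_{\rm odd}}(x,k)|^2}{|x|^3}\,dx\,dk\le0.51\,\mathcal N .\tag{4.6}
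$$

*Proof.* We have $w=q+k/(1+b)$. Since $h$ is even in $w$,
$$
h_{\rm odd}(q,k)=\tfrac12\Big(h\big(q+\tfrac k{1+b},|k|\big)-h\big(q-\tfrac k{1+b},|k|\big)\Big).
$$
Let $\hat h(x,|k|)$ be the Fourier transform of $h(w,|k|)$ in $w$. Then
$$
|\widehat{h_{\rm odd}}(x,k)|^2=\sin^2\Big(\frac{k\cdot x}{1+b}\Big)|\hat h(x,|k|)|^2\le\frac{(k\cdot x)^2}{(1+b)^2}|\hat h(x,|k|)|^2 .
$$
The mean of $(k\cdot x)^2$ over the directions of $k$ is $k^2x^2/3$. By (4.2), the left side of (4.6) is thus at most
$$
\frac2{9(1+b)}\iint|x|^{-1}|\hat h|^2dx\,dk .
$$
We now apply Kato's inequality in $\mathbb R^3$ (see [H77]),
$$
\int|x|^{-1}|\hat v(x)|^2dx\le\frac\pi2\int|w||v(w)|^2dw .
$$
It gives the bound $\pi\big(9(1+b)\sqrt{2ab}\big)^{-1}Y[h]$. The lemma follows from (4.4), since $\pi/(9\cdot1.931\cdot0.355)<0.51$. $\square$

**Lemma 4.2.** *One has*
$$
\int D^3\nu^{-2}|g|^2\le0.044\,\mathcal N .\tag{4.7}
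$$

*Proof.* Fix $w$. Put $d=a|w|$, and let $\theta$ be the angle between $r$ and $w$. Since $k=r+aw$ and $\Phi$ is radial in $r$,
$$
|k\times\nabla_k\Phi|^2=d^2\sin^2\theta\,|\nabla_r\Phi|^2 .
$$
On each sphere $|k|=$ const., $g$ has mean zero, and the first positive eigenvalue of the Laplacian on $S^2$ is 2. In view of (4.5), we get
$$
\int\frac{D^3}{k^2}|g|^2dk\le\frac{e^{3\delta}d^2}2\int\frac{D^3\sin^2\theta}{|r+aw|^2}|\nabla_r\Phi|^2dr .
$$
The mean of $\sin^2\theta/|r+aw|^2$ over the sphere $|r|=X$ is
$$
\frac12\int_{-1}^1\frac{(1-y^2)\,dy}{X^2+d^2+2Xdy}\le\frac2{3X^2}.
$$
Indeed, the left side is $\frac23$ times the mean of $|z|^{-2}$ over a sphere in $\mathbb R^5$ with radius $d$ and center at distance $X$ from 0, and $|z|^{-2}$ is superharmonic in $\mathbb R^5$.

Now use Proposition 3.3 and (4.2), and integrate in $w$. The left side of (4.7) is at most
$$
\tfrac13(1+\delta^2)\,e^{3\delta}\delta^2\Big(1+\frac{5\sqrt2}8\Big)\mathcal N\le\tfrac13\cdot1.0371\cdot1.79\cdot0.0371\cdot1.89\,\mathcal N\le0.044\,\mathcal N .\qquad\square
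$$

**Lemma 4.3.** *One has $S_2\le0.06\,Y$ and $S_2\le0.085\,W$. Consequently,*
$$
S_2[\xi]\le0.99\big(\tfrac16W[f]+\tfrac18\mathcal N\big).\tag{4.8}
$$

*Proof.* Fix $p$. Then $w$ and $k$ are both translates of $s$. For $k=s-s_0$ we have $s_0=ap/(1+a)$, so that $s_0^2\le a\varkappa^2/2$. Lemma 3.4 and (4.1) give
$$
S_2\le0.021\,|w|,\qquad S_2\le0.021\,|k|,\qquad S_2\le0.0263\,k^2/\varkappa .\tag{4.9}
$$
The first of these implies $S_2\le0.06\,Y$.

For the comparison with $W$, we use
$$
D\le D_0+\nu,\qquad D_0\le\sigma|p|+\frac{\sigma b}{1+b}|k|,\qquad\sigma|p|\le(1+ab/2)^{1/2}\varkappa .
$$
With (3.7) and (4.2), these give
$$
\frac1W\le\frac{2D_0}{\nu^2}+\frac1\nu\le\frac{2(1+\delta^2)\sigma|p|}{k^2}+\frac{\sigma+(1+\delta^2)^{1/2}}{|k|}\le\frac{2.11\,\varkappa}{k^2}+\frac{1.39}{|k|}.
$$
Denote the last two terms by $U_1$ and $U_2$. By (4.9), $S_2\le\gamma_i/U_i$, with $\gamma_1=2.11\cdot0.0263$ and $\gamma_2=1.39\cdot0.021$. Split a function $v$ into the two parts $v_i=U_iv/(U_1+U_2)$. Then
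$$
S_2[v]\le(\gamma_1+\gamma_2)\sum_{i=1,2}\int\frac{|v_i|^2}{U_i}=(\gamma_1+\gamma_2)\int\frac{|v|^2}{U_1+U_2}\le0.085\,W[v].
$$

Finally, since $\xi=f+\Phi$, the Cauchy–Schwarz inequality gives
$$
S_2[\xi]\le(6\cdot0.085+8\cdot0.06)\big(\tfrac16W[f]+\tfrac18Y[\Phi]\big),
$$
and (4.8) follows from (4.3). $\square$

The estimates combine as follows.

**Theorem 4.4.** *Let $b=b^*$. There is a constant $c>0$ such that $m(\mathcal T^\lambda)\ge c\lambda^{1/2}$ for all $\lambda>0$. Hence $m(T^\mu)\ge c\mu^{1/2}$ for all $\mu>0$.*

*Proof.* Put $u=f+g$, so that $\xi=u+h$, and let
$$
\Delta=D_0[u]-\int S_{b,0}[u(\cdot,k)]\,dk .
$$
By Lemma 3.1, $\Delta\ge0$. Since $D_0+\frac12W=D-\frac12W$, Proposition 3.2 and Lemma 4.1 give
$$
S_1[\xi]\le(D-\tfrac12W)[u]-\Delta+0.51\,\mathcal N .\tag{4.10}
$$

For $0<A<A'$ there is the pointwise inequality
$$
A|f+g|^2\le A'|f|^2+\frac{AA'}{A'-A}|g|^2 .
$$
Take $A=D-\frac12W$ and $A'=D-\frac16W$. By (3.7), $AA'/(A'-A)\le3D^2/W\le6D^3/\nu^2$. Lemma 4.2 then shows that
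$$
(D-\tfrac12W)[u]\le D[f]-\tfrac16W[f]+0.264\,\mathcal N .\tag{4.11}
$$

From (3.6) and (4.3),
$$
\mathcal T^\lambda[\xi]\ge D[f]+\mathcal N-S_1[\xi]-S_2[\xi].
$$
Insert (4.8), (4.10) and (4.11). Since $0.51+0.264+0.125<0.9$, we arrive at
$$
\mathcal T^\lambda[\xi]\ge\Delta+\tfrac1{600}W[f]+\tfrac1{10}\mathcal N .\tag{4.12}
$$

It remains to bound $\|\xi\|$ by the right side of (4.12). Since $W\le D\le D^3/\nu^2$, Lemma 4.2 gives $W[u]\le2W[f]+\mathcal N$. Both $\nu$ and $Y$ are at least $\lambda^{1/2}$. So (3.8), integrated in $k$, and (4.4) yield
$$
\lambda^{1/2}\|\xi\|^2\le2\nu[u]+2Y[h]\le2C(\Delta+W[u])+2\mathcal N\le C'\,\mathcal T^\lambda[\xi],
$$
with $C'$ independent of $\lambda$. The assertion on $T^\mu$ follows from (3.1), where $\lambda\ge\mu$. $\square$

## 5. The stability interval and the selfadjoint realizations

We now return to general masses.

**Theorem 5.1.** $1^\circ$ *Let $1/M^*\le M\le M^*$, and let $c$ be the constant of Theorem 4.4. Then $m(T^\mu)\ge c\mu^{1/2}$ for all $\mu>0$. All the forms $F_\alpha$ are lower bounded, with*
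$$
m(F_\alpha)\ge0\ \text{ for }\alpha\ge0,\qquad m(F_\alpha)\ge-\alpha^2/c^2\ \text{ for }\alpha<0 .\tag{5.1}
$$

$2^\circ$ *For $M$ outside this interval, no $F_\alpha$ is lower bounded.*

*Proof.* $1^\circ$. The interval corresponds to $1-b^*\le a\le b^*$. The estimate of $m(T^\mu)$ holds at the left endpoint by Theorem 4.4. By Proposition 2.2 it holds at the right endpoint too, and then in between. Proposition 2.1 gives (5.1).

$2^\circ$. This is the known three-particle collapse, and we only check that the fourth particle does not prevent it. By symmetry we may assume $b>b^*$. By Lemma 3.1 there is an odd $u\in C_0^\infty(\mathbb R^3\setminus\{0\})$ with $D_0[u]<S_{b,0}[u]$. Choose $\chi\in C_0^\infty(\mathbb R^6)$ with $\|\chi\|=1$, and define $\xi^n\in\mathcal X$ by
$$
\xi^n_Q(q,k)=n^{-2}u(q/n)\chi(Q,k).
$$
After a dilation in $q$, we see that the contribution of $D+I_1$ to $T^1[\xi^n]$ converges to $D_0[u]-S_{b,0}[u]<0$ for $n\to\infty$.

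In $I_2$ and $I_3$, the variables $Q,k_1,k_2$ stay in a bounded set, and the remaining variable ranges over a set of volume $O(n^3)$. The integrands are $O(n^{-6})$, so these terms go to 0. Thus $m(T^1)<0$, and Proposition 2.1 applies. $\square$

**Corollary 5.2.** *Let $1/M^*\le M\le M^*$ and $\alpha\in\mathbb R$. Then $F_\alpha$ is closable. Its closure defines a selfadjoint operator in $H$ with the lower bound (5.1). This operator extends the free Hamiltonian on the antisymmetric functions that, in position space, are smooth with compact support away from the collision planes.*

*Proof.* Choose $\mu$ so large that the form $L=T^\mu+\alpha$ is $\ge1$. Let $\psi_n=\varphi_n+K^\mu\xi_n$ be a Cauchy sequence for $F_\alpha+\mu$ with $\psi_n\to0$ in $H$. By (2.3), $\varphi_n\to\varphi$ in $H^1$ and $\xi_n\to\xi$ in $L_2$. Then $K^\mu\xi=-\varphi\in H^1$, so $\xi=0$ and $\varphi=0$.

For $\zeta\in C_0^\infty(\mathbb R^9)$, the functional $L(\cdot,\zeta)$ is continuous on $L_2$. This holds because the kernels in (3.3) decay like $|z|^{-2}$ in the variable $z\in\mathbb R^3$ on which they act. Hence $L(\xi_n,\zeta)\to0$. Such $\zeta$ are dense for the norm defined by $L$, and $\xi_n$ is a Cauchy sequence in that norm, so $L[\xi_n]\to0$. This proves closability.

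If $\psi_0$ is a test function as in the statement, then $(E\psi_0,K^\mu\xi)=0$ for all $\xi$. So (2.3) gives $F_\alpha(\psi_0,\psi)=((E-\mu)\psi_0,\psi)$ for all $\psi$ in the form domain, which proves the extension property. $\square$

**Remark 5.3.** The theorem concerns the form (2.3), which contains only two-body boundary conditions. It does not address the further extensions with three-body parameters constructed in [CDFMT15].

The parity argument also indicates how the $2+2$ system differs from the $3+1$ system of [CMP10]. With three heavy fermions, both exchange terms are attractive on odd functions, and there is no gain of the kind found in Lemma 4.1.
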